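# Almost free groups and the exact length of Ehrenfeucht–Fraïssé games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shelah and Väisänen constructed, for each cardinal $\mu^+\geq\aleph_3$ in the Magidor–Shelah set, a nonfree Abelian group of cardinality $\mu^+$ that cannot be told from a free group in the Ehrenfeucht–Fraïssé game of length $\mu\cdot\omega_1$. We find the optimal length for every such cardinal. All lengths below an explicit ordinal are attained in ZFC. A nonfree group that reaches this ordinal reaches every length below $\mu^+$, and then approachability fails. For an arbitrary regular $\mu\geq\aleph_2$, we show that the length $\mu\cdot\omega_1$ is attained if and only if there is a nonfree almost free group of cardinality $\mu$.

## 1. Introduction

Which cardinals carry a nonfree almost free Abelian group is a classical question; see [EM]. Let $\mathcal I$ be the class of regular cardinals $\kappa$ for which there is a nonfree $\kappa$-free group of cardinality $\kappa$. It contains $\aleph_0$, because of $\mathbb Q$. Magidor and Shelah [MS] proved that $\mathcal I$ includes the least set $C_0$ that contains $\aleph_0$ and is closed under $\nu\mapsto\nu^+$ and $(\nu,\kappa)\mapsto\nu^{+\kappa+1}$.

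Games measure how close to free such a group can be. A group $G$ is *$\epsilon$-game-free* if the second player wins the Ehrenfeucht–Fraïssé game of length $\epsilon$, with countable moves, between $G$ and the free group of the same cardinality. Put
$$\mathfrak g(\lambda)=\min\{\epsilon:\text{every $\epsilon$-game-free group of cardinality $\lambda$ is free}\}\leq\lambda .$$

Väisänen [V] studied successors of regular cardinals. Shelah and Väisänen [SV] then proved that $\mathfrak g(\mu^+)>\mu\cdot\omega_1$ whenever $\mu^+\in C_0$ and $\mu\geq\aleph_2$. The general form of their theorem gives lengths $\mu\cdot\theta$, for suitable regular $\theta<\mu$, on a class of cardinals below the first weakly inaccessible. They also note, using [V], that the length $\mu\cdot(\theta+1)$ is impossible if the $\Gamma$-invariant has an approachable stationary part of cofinality $\theta$. These bounds do not meet.

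Our main theorem closes the gap; a more general form is in Section 5. Let $\mathrm{AP}_\mu$ denote the approachability property at $\mu$, which holds for all $\mu$ in $L$. For uncountable $\mu$ put
$$b(\mu)=\begin{cases}\mu\cdot\theta+\mathfrak g(\mu)&\text{if $\mu=\theta^+$ with $\theta$ regular,}\\ \mu\cdot\sup(\mathcal I\cap\mu)&\text{otherwise.}\end{cases}$$

**Theorem 1.1.** *Suppose $\lambda=\mu^+\in C_0$ and $\mu$ is uncountable.*

(a) *For every $\epsilon<b(\mu)$ there are $2^\lambda$ nonisomorphic nonfree $\epsilon$-game-free groups of cardinality $\lambda$.*

(b) *If a nonfree group of cardinality $\lambda$ is $b(\mu)$-game-free, then it is $\epsilon$-game-free for every $\epsilon<\lambda$, and $\mathrm{AP}_\mu$ fails.*

*Thus $\mathfrak g(\lambda)$ is $b(\mu)$ or $\lambda$, and it is $b(\mu)$ under $\mathrm{AP}_\mu$.*

The recursion starts from $\mathfrak g(\aleph_1)=\omega+1$. Each entry below is a lower bound for $\mathfrak g(\lambda)$ in ZFC and is its exact value in $L$.

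| $\lambda$ | length |
|---|---|
| $\aleph_2$ | $\omega_1\cdot\omega+\omega+1$ |
| $\aleph_3$ | $\omega_2\cdot\omega_1+\omega_1\cdot\omega+\omega+1$ |
| $\aleph_{\omega+1}$ | $\aleph_\omega\cdot\aleph_\omega$ |
| $\aleph_{\omega+2}$ | $\aleph_{\omega+1}\cdot\aleph_\omega$ |
| $\aleph_{\omega+3}$ | $\aleph_{\omega+2}\cdot\aleph_{\omega+1}+\aleph_{\omega+1}\cdot\aleph_\omega$ |

In the first case of the definition of $b(\mu)$, our games are longer than those of [V, SV]. In the second case, the lengths $\mu\cdot\theta$ with $\theta\in C_0$ are within reach of [SV]. What we add there is every $\theta\in\mathcal I\cap\mu$, together with the matching bound.

The second result removes the restriction on the cardinals.

**Theorem 1.2.** *Let $\mu$ be uncountable. Suppose that $\mu$ is regular or that $\mathrm{AP}_\mu$ holds. The following are equivalent.*

1. $\operatorname{cf}\mu\in\mathcal I$.
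2. *There is a nonfree $\mu$-game-free group of cardinality $\mu^+$.*
3. *For every $\theta\in C_0\cap\mu$ there is a nonfree $(\mu\cdot\theta)$-game-free group of cardinality $\mu^+$.*

So for regular $\mu\geq\aleph_2$, inaccessible or not, the conclusion of the Shelah–Väisänen theorem holds exactly when $\mu\in\mathcal I$. In Section 6 we also show that if $2^{\aleph_\omega}=\aleph_{\omega+1}$, then $\mathrm{AP}_{\aleph_\omega}$ is *equivalent* to $\mathfrak g(\aleph_{\omega+1})=\aleph_\omega\cdot\aleph_\omega$.

The proofs in [SV] use transversals and Shelah's $\lambda$-systems [S1]. We work with presentations instead, so that any nonfree torsion-free group can serve as a building block. Several ideas are borrowed. The ladders at successors of singular cardinals come from [MS] and [S4, §2]. The use of a scale to keep a ladder out of a small model, and the passage between the two games in Lemma 5.2, come from [SV] and [V]. Our *levels* are an algebraic counterpart of the cardinals occurring in a $\lambda$-system. Proposition 4.4 is modelled on the nicely incompact sets of [S4] and the amalgamation of skeletons in [SV], but it applies to an arbitrary starting group.

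Section 2 fixes the terminology. Section 3 constructs game-free groups from graded presentations, and Section 4 supplies these presentations. Section 5 proves the upper bounds and the two theorems. Section 6 treats the failure of approachability.

## 2. Preliminaries

All groups are Abelian. A group is $\kappa$-free if its subgroups with fewer than $\kappa$ generators are free, so $\aleph_0$-free means torsion-free. Lengths are added and multiplied as ordinals. $\operatorname{Cof}(\theta)$ is the class of ordinals of cofinality $\theta$. A set *reflects* at a limit ordinal $\gamma$ if it meets every club of $\gamma$.

Let $G$ be $\lambda$-free of regular uncountable cardinality $\lambda$, with a filtration $\langle G_\alpha:\alpha<\lambda\rangle$. Put
$$\Gamma(G)=\{\alpha:G/G_\alpha\text{ is not $\lambda$-free}\}.$$
Modulo nonstationary sets this is an isomorphism invariant, and $G$ is free if and only if it is nonstationary [EM, IV.1].

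In each round of the Ehrenfeucht–Fraïssé game, I chooses countably many elements of one group and II matches them in the other. II wins if the matching induces an isomorphism between the generated subgroups. A game on $G$ alone is more convenient.

**Definition 2.1.** In the *chain game* of length $\epsilon$ on $G$, the players build a continuous chain of subgroups $A_i$, called positions, with $A_0=0$. In round $i<\epsilon$, I chooses a countable $X\subseteq G$. Then II chooses $A_{i+1}\supseteq A_i\cup X$ such that $A_{i+1}/A_i$ is free. We call $G$ *$\epsilon$-chain-free* if II has a strategy that always provides a move.

**Fact 2.2.**

(a) *II may be required to keep each $A_{i+1}/A_i$ countable.*

(b) *Subgroups and finite direct sums of $\epsilon$-chain-free groups are $\epsilon$-chain-free.*

(c) *If $\epsilon\geq1$, an $\epsilon$-chain-free group is $(|\epsilon|+\aleph_0)^+$-free.*

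(d) *A strategy wins the game of length $\delta+\gamma$ only if every position $A$ that it reaches after $\delta$ rounds has $G/A$ $\gamma$-chain-free. Conversely, if II can always reach such a position, then $G$ is $(\delta+\gamma)$-chain-free.*

*Proof.* For (a), II privately extends a basis of $A_i$ to one of $A_{i+1}$, and plays only the span of the basis elements needed for the moves of I. For (b), intersect with the subgroup, or play coordinatewise. For (c), let I enumerate a subgroup. Part (d) is immediate. ∎

**Lemma 2.3.** *Let $G$ be uncountable and $1\leq\epsilon<|G|$. If $G$ is $\epsilon$-chain-free, then it is $\epsilon$-game-free. The converse holds if $\epsilon$ is a limit ordinal or the successor of one.*

*Proof.* Fix a basis $Y$ of the free group $F$ of cardinality $|G|$.

For the first claim, II runs a chain strategy with countable steps, and maintains an injection from a basis of $A_i$ into $Y$. In each round he feeds the strategy the elements chosen in $G$, together with infinitely many elements independent over $A_i$. The basis then gains a countably infinite set. He maps this set onto unused members of $Y$, including all those needed for the elements chosen in $F$.

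For the converse, simulate round $i$ of the chain game by two rounds. In the first, I plays his countable subset of $G$. In the second, he plays the members of $Y$ that occur in the answer. After $2\cdot i$ rounds we have an isomorphism from a subgroup $A_i$ onto the span of some $Y_i\subseteq Y$, so $A_{i+1}/A_i$ is free. For limit $\delta$ we have $2\cdot\delta=\delta$. One further round embeds $(A_\delta+\langle X\rangle)/A_\delta$ in the free group $F/\langle Y_\delta\rangle$. ∎

**Definition 2.4.** A *presentation* $(B,T)$ of $H$ consists of a basis $B$ of a free group $F$, and a basis $\{r_t:t\in T\}$ of a subgroup $K$ with $F/K=H$. We call the members of $T$ relations. A *subpresentation* is a pair $(B',T')$ of subsets with $r_t\in\langle B'\rangle$ for all $t\in T'$.

For $U\subseteq B$, a set $X\subseteq T$ is *free over $U$* if the $r_t$, $t\in X$, give distinct members of a basis of $F/\langle U\rangle$. Equivalently, there is a *witness*: a homomorphism $h:F\to\mathbb Z^{(X)}$ that vanishes on $U$ and sends each $r_t$, $t\in X$, to the unit vector at $t$. *Free* means free over $\emptyset$.

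Let $a$ be a finite set of regular cardinals, and order $\prod a$ coordinatewise. An *$a$-grading* is a map $\pi=(\pi_\nu)_{\nu\in a}:T\to\prod a$ such that
$$T[s]=\{t\in T:\pi(t)\not\geq s\}$$
is free for every $s\in\prod a$.

We use four elementary properties.

- **(F1)** Let $\langle U_i\rangle$ be a continuous increasing chain of subsets of $B$. Suppose each $X_i$ is free over $U_i$ and its relations lie in $\langle U_{i+1}\rangle$. Then $\bigcup_iX_i$ is free over $U_0$.
- **(F2)** If $h$ witnesses that $X$ is free and $h[U]\subseteq\mathbb Z^{(T')}$, then $X\setminus T'$ is free over $U$.
- **(F3)** $H$ is free if and only if $T$ is free. $H$ is $\kappa$-free if and only if all sets of fewer than $\kappa$ relations are free.
- **(F4)** Suppose $(B',T')$ is a subpresentation and all finite subsets of $T\setminus T'$ are free over $B'$. Then $(B',T')$ presents the subgroup generated by $B'$, and the remaining generators and relations present the quotient.

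For (F1), take the union of lifted bases of the successive quotients. For (F2), compose $h$ with a projection. (F4) holds because the remaining relations are independent modulo $B'$.

For (F3), let $F'$ be spanned by fewer than $\kappa$ members of $B$. If $F'/(F'\cap K)$ is free, then $F'\cap K$ is a summand of $F$, so the relations lying in $F'$ form a free set. Conversely, $F'\cap K$ lies in the span $K'$ of fewer than $\kappa$ relations, and $F'/(F'\cap K)$ embeds in $F/K'$.

**Definition 2.5.** Let $\lambda=\mu^+$. A limit ordinal $\delta<\lambda$ is *approachable* with respect to $\langle a_\alpha:\alpha<\lambda\rangle$ if it has a cofinal subset of order type $\operatorname{cf}\delta$ whose proper initial segments are all among the $a_\alpha$, $\alpha<\delta$. A set is in $I[\lambda]$ if, for some such sequence, all but nonstationarily many of its members are approachable. $\mathrm{AP}_\mu$ says that $\lambda\in I[\lambda]$.

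Given $\phi:{}^{<\lambda}\lambda\to\lambda$, a strictly increasing sequence $\bar\alpha$ is *$\phi$-fast* if $\alpha_i>\phi(\bar\alpha\restriction i)$ for all $i$. A set $E\subseteq\lambda$ is *$\theta$-avoidable* if, for some $\phi$, no $\phi$-fast sequence of length $\theta$ has its supremum in $E$. It is *avoidable* if this holds for every regular $\theta<\lambda$. One $\phi$ then serves for all $\theta$.

Avoidability expresses that II wins the cub-game of [SV] on the complement of $E$. Clearly $E$ is $\theta$-avoidable if $E\cap\operatorname{Cof}(\theta)$ is nonstationary.

**Fact 2.6.**

(a) *$\lambda\cap\operatorname{Cof}(\aleph_0)\in I[\lambda]$. If $\mu$ is regular, then $\{\delta<\lambda:\operatorname{cf}\delta<\mu\}\in I[\lambda]$* [S2].

(b) *If $S\in I[\lambda]$ and $\phi$ is given, then all but nonstationarily many $\delta\in S$ are suprema of $\phi$-fast sequences of length $\operatorname{cf}\delta$. Hence avoidable sets in $I[\lambda]$ are nonstationary.*

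*Proof of (b).* Let $\delta=M\cap\lambda$, where $M\prec H(\chi)$ contains $\phi$ and the sequence $\langle a_\alpha\rangle$, and let $A$ witness that $\delta$ is approachable. Let $\alpha_i$ be the least member of $A$ above $\phi(\bar\alpha\restriction i)$ and above the earlier terms. For $i<\operatorname{cf}\delta$, the sequence $\bar\alpha\restriction i$ is definable from $\phi$, $i$ and a proper initial segment of $A$. So it belongs to $M$, and the recursion continues. ∎

Let $\mu$ be singular of cofinality $\kappa$. A *scale* is a sequence $\langle f_\alpha:\alpha<\mu^+\rangle$ that is increasing and cofinal under eventual domination $<^*$ in a product $\prod_{\xi<\kappa}\mu_\xi$, where the $\mu_\xi$ are regular and increase to $\mu$. A point $\gamma$ of cofinality $>\kappa$ is *good* if there are a cofinal $A\subseteq\gamma$ and $\xi^*<\kappa$ such that $\langle f_\alpha(\xi):\alpha\in A\rangle$ is strictly increasing for each $\xi\geq\xi^*$. Otherwise it is *bad*. Scales exist [S3, II.1.5].

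**Fact 2.7.** *Fix a scale for $\mu$.*

(a) *Under $\mathrm{AP}_\mu$, the set of bad points is nonstationary* (Shelah; see [Ei, §3]).

(b) *Suppose $\mu=\theta^{+\kappa}$ with $\theta>\kappa$ regular. Then the good points of cofinality $\theta$ form a stationary set, and this set reflects only at good points* ([MS, §1]; [S4, §§1–2]).

(c) *If $\mu=\aleph_\omega$, the set of bad points of cofinality $\geq\aleph_4$ is nonstationary* (Shelah; see [AM, §2] and [ShVi, §4]).

## 3. Ladders and game-free groups

**Proposition 3.1.** *Let $\mu$ be uncountable, $\lambda=\mu^+$, $\kappa=\operatorname{cf}\mu$, and let $\theta<\mu$ be regular. Let $H$ be a nonfree group with a presentation $(B,T)$ and a $\{\theta,\kappa\}$-grading $\pi$. Assume one of the following.*

- **(R)** *$\mu$ is regular, $|B\cup T|\leq\mu$, and $\pi_\mu$ is injective.*
- **(S)** *$\kappa<\theta$, $|B\cup T|<\mu$, and either $\mu=\theta^{+\kappa}$ or $\mathrm{AP}_\mu$ holds.*

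*If $H$ is $\gamma$-chain-free, where $0\leq\gamma\leq\mu$, then there are $2^\lambda$ nonisomorphic nonfree $(\mu\cdot\theta+\gamma)$-chain-free groups of cardinality $\lambda$.*

We construct first the ladders, then the group, and then the strategy. "For large $s$" means for all $s$ above some member of $\prod a$.

**Definition 3.2.** Let $E$ be a stationary set of limit ordinals in a regular cardinal $\lambda$. A *ladder system* on $E$ over $a$ is a sequence of maps $c_\delta:\prod a\to\delta$, for $\delta\in E$, with the following properties.

- **(L1)** If $\alpha<\delta$, then $c_\delta(s)\geq\alpha$ for large $s$.
- **(L2)** For each $\beta<\lambda$ there is a well-ordering $\prec$ of $E\cap\beta$ such that every $\delta\in E\cap\beta$ satisfies $c_\delta(s)\notin\{c_{\delta'}(s):\delta'\prec\delta\}$ for large $s$.

**Lemma 3.3.** *Let $\lambda=\mu^+$ and $\kappa=\operatorname{cf}\mu$. Let $E\subseteq\lambda\cap\operatorname{Cof}(\theta)$ be stationary and consist of limits of multiples of $\mu$. For $\delta\in E$, let $e_\delta$ be an increasing $\theta$-sequence of multiples of $\mu$, cofinal in $\delta$.*

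(a) *If $\theta=\mu$, the maps $e_\delta$ form a ladder system over $\{\mu\}$.*

(b) *The maps $c_\delta(i,\xi)=e_\delta(i)+f_\delta(\xi)$ form a ladder system over $\{\theta,\kappa\}$ in each of two cases:*

- *$\theta<\mu=\kappa$, and $\langle f_\alpha:\alpha<\lambda\rangle$ is $<^*$-increasing in ${}^\mu\mu$;*
- *$\kappa<\theta<\mu$, the $f_\alpha$ form a scale, and $E$ reflects only at good points.*

*Proof.* (L1) is clear. Note that $c_\delta(i,\xi)$ determines both of its summands. If $\mu$ is regular, order $E\cap\beta$ in type at most $\mu$. Distinct $e_\delta$ in (a), and distinct $f_\delta$ in (b), are eventually different. This gives (L2).

Let $\mu$ be singular. By induction on $\beta$ we find $s_\delta=(i_\delta,\xi_\delta)$, for $\delta\in E\cap\beta$, such that
$$c_\delta(s)\neq c_{\delta'}(s)\quad\text{whenever }\delta\neq\delta'\text{ and }s\geq s_\delta,s_{\delta'}.\tag{1}$$
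To add a largest element $\delta'$, raise each $\xi_\delta$ so that $f_\delta(\xi)<f_{\delta'}(\xi)$ for $\xi\geq\xi_\delta$.

Let $\beta$ be a limit ordinal. If possible, choose a club $C\ni0$ of $\beta$ disjoint from $E$. Otherwise $\beta$ is good, as witnessed by some $A$ and $\xi^*$, and we let $C$ be the closure of $A\cup\{0\}$ in $\beta$.

Suppose $\delta\in E$ lies strictly between consecutive members $\beta_0<\beta_1$ of $C$. Take $s_\delta$ from the induction hypothesis for $\beta_1$, and raise it so that $e_\delta(i_\delta)\geq\beta_0$. This gives (1) for all pairs whose larger member is outside $C$.

The remaining pairs occur only when $\beta$ is good. Put $\delta^+=\min(A\setminus(\delta+1))$. Choose or raise $\xi_\delta\geq\xi^*$ so that for all $\xi\geq\xi_\delta$:

- $f_\delta(\xi)<f_{\delta^+}(\xi)$;
- if $\delta\in C$, then $f_\alpha(\xi)\leq f_\delta(\xi)$ for all $\alpha\in A\cap(\delta+1)$.

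The second demand is automatic for $\delta\in A$. Otherwise $A\cap\delta$ is cofinal in $\delta$. As $\operatorname{cf}\delta>\kappa$, one threshold works for cofinally many $\alpha\in A\cap\delta$, and hence for all of them. Now if $\delta<\delta'\in C$, then $\delta^+\leq\delta'$, so $f_\delta(\xi)<f_{\delta^+}(\xi)\leq f_{\delta'}(\xi)$ above both thresholds. This proves (1).

To obtain (L2), let $D(\delta)$ be the set of $\delta'\in E\cap\beta$ such that $c_{\delta'}(s)=c_\delta(s)$ for some $s\geq s_{\delta'}$. By (1), $|D(\delta)|\leq\theta$. Write $E\cap\beta$ as a continuous increasing union of sets closed under $D$, with successive differences of size at most $\theta$. Order these blocks successively, each in type at most $\theta$.

If $\delta'$ lies in an earlier block than $\delta$, then $\delta\notin D(\delta')$, so the two ladders differ at all $s\geq s_\delta$. In its own block, $\delta$ has fewer than $\theta$ predecessors $\delta'$. So for large $i$, $e_\delta(i)$ differs from all the corresponding $e_{\delta'}(i)$. ∎

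Let $\bar c$ be a ladder system on $E\subseteq\lambda$ over $a$, and let $H$ have an $a$-graded presentation. Define $G=H[\bar c]$ by the generators
$$b^\delta\quad(b\in B,\ \delta\in E),\qquad x_{\alpha,t}\quad(\alpha<\lambda,\ t\in T),$$
and the relations
$$r_{\delta,t}=r_t^\delta-y_{\delta,t},\qquad\text{where } y_{\delta,t}=x_{c_\delta(\pi(t)),\,t}.$$
Here $r_t^\delta$ is the copy of $r_t$ in the generators $b^\delta$. These relations are independent, because the $r_t^\delta$ are.

**Lemma 3.4.** *Let $U$ be a set of generators of $G$, let $\prec$ well-order $D\subseteq E$, and let $R_\delta\subseteq T$ for $\delta\in D$. Put*
$$X_\delta=\{t\in R_\delta:\ y_{\delta,t}\in U\text{ or }y_{\delta,t}=y_{\delta',t}\text{ for some }\delta'\prec\delta\}.$$
*If each $X_\delta$ is free over $\{b:b^\delta\in U\}$, then $\bigcup_{\delta\in D}\{\delta\}\times R_\delta$ is free over $U$.*

*Proof.* Apply (F1) along $\prec$, with two steps for each $\delta$. First adjoin the generators $b^\delta$ and the relations indexed by $X_\delta$. Modulo the earlier generators, these relations are the $r_t^\delta$. Then adjoin all $y_{\delta,t}$ and the relations indexed by $R_\delta\setminus X_\delta$. Modulo the earlier generators, these are distinct new generators, up to sign. ∎

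Let $G_\alpha$ be generated by the $b^\delta$ with $\delta<\alpha$ and the $x_{\beta,t}$ with $\beta<\alpha$. Let $U_\alpha$ consist of these generators, together with the $b^\alpha$ if $\alpha\in E$. Put $G^\alpha=G/\langle U_\alpha\rangle$.

**Lemma 3.5.** *For $\alpha<\beta<\lambda$, the set $(E\cap(\alpha,\beta))\times T$ is free over $U_\alpha$. Hence $G^\alpha$, and in particular $G=G^0$, is $\lambda$-free. Moreover*
$$G/G_\alpha\cong\begin{cases}H\oplus G^\alpha&\text{if }\alpha\in E,\\ G^\alpha&\text{otherwise.}\end{cases}$$
*If $H$ is nonfree and $|B\cup T|<\lambda$, then $|G|=\lambda$ and $\Gamma(G)=E$.*

*Proof.* Use Lemma 3.4 with the ordering from (L2). By (L1) and (L2), each $X_\delta$ is contained in some $T[s]$, so it is free. Then apply (F3) and (F4). Modulo $G_\alpha$, the relation $r_{\alpha,t}$ becomes $r_t^\alpha$, and the generators $b^\alpha$ occur in no other relations. This gives the direct sum, and the last assertion follows. ∎

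**Proof of Proposition 3.1.** Choose $E\subseteq\operatorname{Cof}(\theta)$ and $\bar c$ as in Lemma 3.3(b). In case (S) this is possible by Fact 2.7(a) or (b). Let $G=H[\bar c]$, which is nonfree by Lemma 3.5. We may replace $E$ by any stationary subset, so we obtain $2^\lambda$ different $\Gamma$-invariants. It remains to describe the strategy.

Fix $\alpha<\lambda$ and a large regular $\chi$. Call $N\prec H(\chi)$ *suitable* if $|N|<\mu$, if $N$ contains $\alpha$ and all the objects fixed so far, and if:

- in case (R), $N\cap\mu$ is an ordinal;
- in case (S), $B\cup T\cup\theta\subseteq N$, and $N$ is the union of an increasing chain of limit length whose members $M_j$ belong to $N$.

**Claim.** *If $N$ is suitable and $U$ consists of $U_\alpha$ and the generators lying in $N$, then $G/\langle U\rangle$ is $\lambda$-free.*

The relations $(\delta,t)$ with $\delta\leq\alpha$ or $(\delta,t)\in N$ vanish modulo $U$. So it suffices to show, for each $\beta<\lambda$, that the other relations with $\delta<\beta$ are free over $U$. We use Lemma 3.4.

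*Case (R).* Let $\xi^*=N\cap\mu$. Since $\pi_\mu$ is injective, $t\in N$ if and only if $\pi_\mu(t)<\xi^*$. Order $D=E\cap(\alpha,\beta)$ in type at most $\mu$, with $D\cap N$ first.

Let $\delta\in D\cap N$, so that $R_\delta=T\setminus N$. For $t\in R_\delta$ we have $y_{\delta,t}\notin N$. By elementarity, the functions $f_{\delta'}$ with $\delta'\in N$ take pairwise distinct values at each $\xi\geq\xi^*$. So $t\in X_\delta$ is possible only if $c_\delta(\pi(t))<\alpha$. Thus $X_\delta\subseteq T[s]\setminus N$ for some $s\in N$. A witness for $T[s]$ can be found in $N$, so $X_\delta$ is free over $B\cap N$ by (F2).

Let $\delta\in D\setminus N$, so that $R_\delta=T$ and no $b^\delta$ is in $U$. Choose $s=(i,\xi)$ such that $e_\delta(i)\geq\alpha$, $\xi\geq\xi^*$, and from $\xi$ on, $f_\delta$ differs everywhere from the functions of all predecessors of $\delta$. Then $X_\delta\subseteq T[s]$.

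*Case (S).* Since $T\subseteq N$, we take $D=(E\cap(\alpha,\beta))\setminus N$, ordered as in (L2). It suffices to show that each $\delta\in D$ satisfies $c_\delta(s)\notin N$ for large $s$, for then $X_\delta$ is contained in some $T[s]$. Put $\delta^*=\sup(N\cap\lambda)$. If $\delta>\delta^*$, use (L1).

Suppose $\delta<\delta^*$. Take in $N$ an ordinal above $\delta$ and an ordering for it as in (L2). For large $s$, $\delta$ is the first index in this ordering whose ladder takes the value $c_\delta(s)$ at $s$. Since $s\in N$ and $\delta\notin N$, this value is not in $N$.

Suppose $\delta=\delta^*$. Then the length of the chain $\langle M_j\rangle$ has cofinality $\theta>\kappa$. If $f_\delta(\xi)\in N$ for unboundedly many $\xi$, all these values therefore lie in one $M_j$. Define $g(\xi)=\sup(M_j\cap\mu_\xi)$ when $\mu_\xi>|M_j|$, and $g(\xi)=0$ otherwise. Then $g\in N$, so $g<^*f_{\delta'}<^*f_\delta$ for some $\delta'\in N$. This is a contradiction. Hence $f_\delta(\xi)\notin N$ for large $\xi$, and then $c_\delta(i,\xi)\notin N$. The Claim is proved.

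Player II now plays $\mu$ rounds on $G^\alpha$ as follows. He builds a continuous chain $\langle N_i:i\leq\mu\rangle$ with $N_0=\emptyset$. The model $N_{i+1}$ is suitable, has $N_i$ as an element, and includes $i$ and the generators needed for the $i$th move of I. In case (S) he keeps $|N_{i+1}|=|i|+|B\cup T|+\theta$. The models at limit stages below $\mu$ are then suitable too.

His position $A_i$ is the subgroup generated by the generators in $N_i$. By the Claim, or by Lemma 3.5 when $i=0$, each $A_{i+1}/A_i$ is free. Since $\mu\subseteq N_\mu$, the set $\alpha'=N_\mu\cap\lambda$ is an ordinal. It has cofinality $\kappa$, and the final position is the image of $G_{\alpha'}$. In particular, $G^\alpha$ is $\mu$-chain-free.

On $G$, player II repeats this procedure $\theta$ times, starting with $\alpha_0=0$. After $j$ blocks the position is some $G_{\alpha_j}$. For $0<j<\theta$, the cofinality of $\alpha_j$ is $\kappa$ or is less than $\theta$. So $\alpha_j\notin E$, the quotient is $G^{\alpha_j}$, and the next block can be played.

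After $\mu\cdot\theta$ rounds the quotient is $G^{\alpha_\theta}$ or $H\oplus G^{\alpha_\theta}$. Both are $\gamma$-chain-free, so Fact 2.2(d) finishes the proof. ∎

## 4. Building blocks: the levels of a group

A regular cardinal $\kappa$ is a *level* of $H$ if $H$ is the union of a continuous chain, starting from $0$, whose successive quotients are $\kappa$-free and of cardinality at most $\kappa$.

If $H$ is nonfree, one of these quotients is nonfree. So **every level of a nonfree group belongs to $\mathcal I$**. Conversely, a witness to $\kappa\in\mathcal I$ has level $\kappa$. Every torsion-free group has level $\aleph_0$, by a chain with torsion-free quotients of rank one. A group filtered by groups of level $\kappa$ has level $\kappa$.

We need a standard closure argument. Let $\mathcal X$ be a family of at most $\kappa$ free subsets of $T$, with witnesses $h_X$. Closing under supports gives a continuous chain of subpresentations $(B_i,T_i)$ from $(\emptyset,\emptyset)$ to $(B,T)$, with steps of size at most $\kappa$, such that $h_X[B_i]\subseteq\mathbb Z^{(T_i)}$ for all $X\in\mathcal X$. We call this a *decomposition* for $\mathcal X$, with *blocks* $T_{i+1}\setminus T_i$. By (F2), each $X\setminus T_i$ is free over $B_i$.

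**Lemma 4.1.** *For any presentation $H=F/K$, the following are equivalent.*

(a) *$\kappa$ is a level of $H$.*

(b) *$H\cong Y/A$, where there is a family of at most $\kappa$ subgroups $A'\leq A$ such that each $Y/A'$ is free and every subset of $A$ of size $<\kappa$ lies in some $A'$.*

(c) *There is a family of at most $\kappa$ free subsets of $T$ such that every subset of $T$ of size $<\kappa$ lies in one of them.*

*In particular, a group with level $\kappa$ is $\kappa$-free.*

*Proof.* (a)⇒(b). Present each successive quotient with at most $\kappa$ generators and relations. Lift the generators to $H$, and correct each relation by an element in the span of the earlier generators. This gives a presentation $Y/A$ of $H$. Enumerate the relations of each quotient in type at most $\kappa$, and let $A_\xi$ be spanned by all those with index below $\xi$. By (F3) and (F1), $Y/A_\xi$ is free.

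(b)⇒(c). Let $\varphi:F\to Y$ induce the isomorphism $F/K\cong Y/A$. For $A'$ in the family, put $X=\{t:\varphi(r_t)\in A'\}$. Since $Y/A'$ is free, the map $Y/A'\to F/K$ lifts to $\psi:Y/A'\to F$. Then
$$z\mapsto z-\psi(\varphi(z)+A')$$
maps $F$ into $K$ and fixes $r_t$ for $t\in X$. So $X$ is free, and these sets are as required.

(c)⇒(a). Take a decomposition for the family. Any set of fewer than $\kappa$ relations outside $T_i$ is free over $B_i$. Apply (F4) and (F3). ∎

Different levels can be used simultaneously.

**Lemma 4.2.** *If $a$ is a finite set of levels of $H$, then every presentation of $H$ has an $a$-grading. If $|B\cup T|\leq\max a$, the coordinate $\pi_{\max a}$ can be made injective.*

*Proof.* Use induction on $|a|$, the empty case being trivial. Let $\kappa=\max a$, and let $\pi'$ be a grading for $a'=a\setminus\{\kappa\}$. Take a decomposition for the family in Lemma 4.1(c) together with the sets $T[s']$, $s'\in\prod a'$. Let $\pi_\kappa$ be injective on each block. If $|B\cup T|\leq\kappa$, use a single block.

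Fix $s'\in\prod a'$ and $\xi<\kappa$. Put $X=T[s']$, and let $Z$ be the set of $t\in T_{i+1}\setminus T_i$ with $\pi_\kappa(t)<\xi$. By (F1), it suffices to show that $(X\cup Z)\setminus T_i$ is free over $B_i$ for every $i$.

If $a'=\emptyset$, then $X=\emptyset$, and this holds because $|Z|<\kappa$. Otherwise $\kappa$ is uncountable. Close $Z$ to a subpresentation $(B',T')$ of size $<\kappa$ with $h_X[B']\subseteq\mathbb Z^{(T')}$. Then $T'\setminus T_i$ is free over $B_i$. By (F2), $X\setminus(T_i\cup T')$ is free over $B_i\cup B'$. Apply (F1). ∎

The next lemma allows a new level to be inserted anywhere. There is no restriction on the size of $H$.

**Lemma 4.3.** *Let $H$ have an $a$-graded presentation, and let $\bar c$ be a ladder system on $E\subseteq\lambda$ over $a$. Then $H[\bar c]$ has level $\lambda$ and all the levels of $H$. If $H[\bar c]$ is free, then $\lambda$ is already a level of $H$.*

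*Proof.* By Lemma 3.5, the sets $(E\cap\beta)\times T$ are free, so $\lambda$ is a level of $H[\bar c]$. If $X\subseteq T$ is free, then so is $E\times X$: use its witness on each copy of $F$, and send the $x_{\alpha,t}$ to $0$. By Lemma 4.1(c), all levels of $H$ are preserved.

Suppose $H[\bar c]$ is free, and let $h$ be a witness for $E\times T$. For $t\in T$, let $C_t$ be the club of all $\delta<\lambda$ such that $h(x_{\alpha,t})$ is supported in $\delta\times T$ for every $\alpha<\delta$. For $\delta\in E$, put $X_\delta=\{t:\delta\in C_t\}$.

If $t\in X_\delta$, then $h(y_{\delta,t})$ has no component in $\{\delta\}\times T$. So the map sending $b\in B$ to the $(\{\delta\}\times X_\delta)$-component of $h(b^\delta)$ witnesses that $X_\delta$ is free. Since $E$ is stationary, every subset of $T$ of size $<\lambda$ lies in some $X_\delta$. Lemma 4.1 now shows that $\lambda$ is a level of $H$. ∎

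**Proposition 4.4.** *Let $H$ be nonfree and torsion-free. Suppose that $\lambda\in C_0$, or that $\lambda$ is the successor of a level of $H$. Then there is a nonfree group of cardinality at most $\max(|H|,\lambda)$ that has level $\lambda$ and all the levels of $H$.*

*Proof.* Suppose some ladder system on a stationary subset of $\lambda$ is over a set of levels of $H$. By Lemmas 4.2 and 4.3, either $H$ or $H[\bar c]$ is as required. By Lemma 3.3(a), this settles the successor of a level.

For $\lambda\in C_0$, use induction on $\lambda$. The case $\lambda=\aleph_0$ is trivial. If $\lambda=\mu^+$ with $\mu\in C_0$, first add the level $\mu$.

Otherwise $\lambda=\mu^+$, where $\mu=\nu^{+\kappa}$ and $\nu,\kappa\in C_0$. Since $C_0$ contains no uncountable limit cardinal, $\mu$ is singular of cofinality $\kappa$. Put $\theta=\max(\nu,\kappa^+)\in C_0$, so that $\mu=\theta^{+\kappa}$. Add the levels $\kappa$ and $\theta$ by induction. Then use the ladder system given by Fact 2.7(b) and Lemma 3.3(b). ∎

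In particular, we recover the known facts that $C_0\subseteq\mathcal I$ and that $\mathcal I$ is closed under successors.

## 5. Conclusion

In the next two lemmas, $G$ is a $\lambda$-free group of cardinality $\lambda=\mu^+$. Fix a filtration $\langle G_\alpha\rangle$ and surjections $g_\alpha:\mu\to G_\alpha$. The given strategies of II are taken with countable steps.

**Lemma 5.1.** *Suppose $\mu$ is regular or $\mathrm{AP}_\mu$ holds. If $G$ is $\mu$-chain-free, then $\kappa=\operatorname{cf}\mu$ is a level of $G$.*

*Proof.* For a sequence $\bar\alpha$ of length $<\mu$ and for $\zeta<\mu$, let $A(\bar\alpha,\zeta)$ be the position reached when I lists $g_{\alpha_0}\restriction\zeta,\ g_{\alpha_1}\restriction\zeta,\dots$, one element at a time. This takes fewer than $\mu$ rounds, so $G/A(\bar\alpha,\zeta)$ is $\lambda$-free by Fact 2.2. Choose $\phi(\bar\alpha)$ so that $A(\bar\alpha,\zeta)\subseteq G_{\phi(\bar\alpha)}$ for all $\zeta<\mu$.

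By Fact 2.6, there is a club $C$ of limit ordinals closed under $\alpha\mapsto\phi(\langle\alpha\rangle)$, in which every $\delta$ of cofinality $<\mu$ is the supremum of a $\phi$-fast sequence $\bar\alpha$ of length $\operatorname{cf}\delta$.

Fix $\delta\in C$. If $\operatorname{cf}\delta<\mu$, consider the groups $A(\bar\alpha,\zeta)$, with $\zeta$ ranging over a cofinal subset of $\mu$ of size $\kappa$. If $\operatorname{cf}\delta=\mu$, consider the groups $A(\langle\alpha\rangle,\zeta)$ for $\alpha<\delta$ and $\zeta<\mu$. In both cases we have at most $\kappa$ subgroups of $G_\delta$, and every subset of $G_\delta$ of size $<\kappa$ lies in one of them.

By Lemma 4.1(b), $G_\beta/G_\delta$ has level $\kappa$ for every $\beta>\delta$. As $G_{\min C}$ is free, $G$ has level $\kappa$. ∎

**Lemma 5.2.** *Let $\Gamma=\Gamma(G)$. Let $\gamma$ be an ordinal such that every $\gamma$-chain-free group is $\lambda$-free; for example, $\gamma=\mu$.*

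(a) *If $\theta\leq\mu$ is regular and $G$ is $(\mu\cdot\theta+\gamma)$-chain-free, then $\Gamma$ is $\theta$-avoidable. For $\theta=\mu$, the length $\mu+\gamma$ suffices.*

(b) *If $\Gamma$ is $\aleph_0$-avoidable, then it is $\theta$-avoidable for every regular $\theta\leq\mu$ outside $\mathcal I$.*

(c) *If $\Gamma$ is avoidable, then $G$ is $\epsilon$-chain-free for every $\epsilon<\lambda$.*

*Proof.* (a) Given $\bar\alpha$, let I list $G_{\alpha_j}$ in his $j$th block of $\mu$ rounds. Choose $\phi(\bar\alpha)$ so that the resulting position lies in $G_{\phi(\bar\alpha)}$. A $\phi$-fast sequence of length $\theta$ with supremum $\delta$ produces exactly the position $G_\delta$. Then $G/G_\delta$ is $\gamma$-chain-free, so $\delta\notin\Gamma$.

If $\theta=\mu$, let the $j$th block list only the sets $g_{\alpha_k}[j]$, $k\leq j$. The same argument then takes $\mu$ rounds.

(b) The complement of $\Gamma$ is unbounded. Let $\delta\in\Gamma$ be a limit of ordinals outside $\Gamma$, and take $\beta$ with $G_\beta/G_\delta$ nonfree. The groups $G_\alpha$, for $\alpha$ in a cofinal subset of $\delta\setminus\Gamma$ of size $\operatorname{cf}\delta$, satisfy Lemma 4.1(b). So $\operatorname{cf}\delta$ is a level of $G_\beta/G_\delta$ and belongs to $\mathcal I$. Thus $\Gamma\cap\operatorname{Cof}(\theta)$ is nonstationary for $\theta\notin\mathcal I$.

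(c) Let $\phi$ witness avoidability. For each limit $j\leq\epsilon$, fix a cofinal $u_j\subseteq j$ of order type $\operatorname{cf}j$. In round $i$, II plays some $G_{\alpha_i}$ that covers the move of I and has $\alpha_i\notin\Gamma$. He takes $\alpha_i$ above the earlier ordinals, and above
$$\phi(\langle\alpha_k:k\in u_j\cap i\rangle)\quad\text{for all limit }j\leq\epsilon.$$
Each sequence $\langle\alpha_k:k\in u_j\rangle$ is then $\phi$-fast. So the limit positions also have their indices outside $\Gamma$, and all the moves are legal. ∎

We can now prove the general form of Theorem 1.1. Its hypothesis holds whenever $\mu$ is uncountable and $\mu^+\in C_0$.

**Theorem 5.3.** *Let $\mu$ be uncountable, with $\kappa=\operatorname{cf}\mu\in C_0$, and let $\lambda=\mu^+$. If $\mu$ is singular, assume that $\mathrm{AP}_\mu$ holds or that $\mu=\nu^{+\kappa}$ for some $\nu\in\mathcal I$. Then conclusions* (a) *and* (b) *of Theorem 1.1 hold.*

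*Proof.* We first prove the theorem, by induction on $\mu$, with "chain-free" in place of "game-free" throughout, including in the definitions of $\mathfrak g$ and $b$.

To start, $\mathfrak g(\aleph_1)=\omega+1$. Indeed, take $\mathbb Q[\bar c]$ with $\bar c$ from Lemma 3.3(a). It is nonfree, and II survives $\omega$ rounds by playing groups $G_\alpha$ with $\alpha$ a successor ordinal. On the other hand, an $(\omega+1)$-chain-free group of cardinality $\aleph_1$ is free, by Lemma 5.2(a) with $\gamma=1$ and Fact 2.6.

*Case 1: $\mu=\theta^+$ with $\theta$ regular.* Then $\theta\in C_0$, and $\mathfrak g(\mu)>\theta$ by induction.

Let $\theta\leq\gamma<\mathfrak g(\mu)$, and take a nonfree $\gamma$-chain-free group $H$ of cardinality $\mu$. It is $\mu$-free, so it has level $\mu$. By Lemma 5.1 it also has level $\theta$. Lemma 4.2 and Proposition 3.1 give $2^\lambda$ nonfree groups that are $(\mu\cdot\theta+\gamma)$-chain-free. This proves (a).

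Every $\mathfrak g(\mu)$-chain-free group is $\lambda$-free. Its subgroups of size $\mu$ are free by definition, and the smaller ones by Fact 2.2(c). Let $G$ be $b(\mu)$-chain-free of cardinality $\lambda$. By Lemma 5.2(a), $\Gamma(G)$ is $\theta'$-avoidable for all regular $\theta'\leq\theta$. Since $\mu+\mu\leq b(\mu)$, it is also $\mu$-avoidable.

*Case 2: otherwise.* As $\mathcal I$ is closed under successors, $\mathcal I\cap\mu$ has no largest element.

Take $\theta\in\mathcal I\cap\mu$. If $\mu$ is singular, take $\theta>\kappa$, and also $\theta\geq\nu$ if $\nu$ is given; in the latter case $\mu=\theta^{+\kappa}$. Apply Proposition 4.4 to a witness for $\theta\in\mathcal I$. We obtain a nonfree group of cardinality at most $\max(\theta,\kappa)$ with levels $\theta$ and $\kappa$. Lemma 4.2 and Proposition 3.1 give the length $\mu\cdot\theta$. These lengths are cofinal in $b(\mu)$, which proves (a).

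Let $G$ be $b(\mu)$-chain-free of cardinality $\lambda$. We have $\mu\cdot\theta+\mu\leq b(\mu)$ for every $\theta\in\mathcal I\cap\mu$. By Lemma 5.2(a), $\Gamma(G)$ is $\theta$-avoidable for these $\theta$, and for $\theta=\mu$ if $\mu$ is regular. Lemma 5.2(b) covers the other regular cardinals.

In both cases $\Gamma(G)$ is avoidable. By Lemma 5.2(c), $G$ is $\epsilon$-chain-free for all $\epsilon<\lambda$. If $G$ is nonfree, then $\Gamma(G)$ is stationary, so $\mathrm{AP}_\mu$ fails by Fact 2.6(b). This proves (b).

Finally, the induction shows that each value of $b$ and $\mathfrak g$ involved is a limit ordinal or the successor of one. By Lemma 2.3, the two games give the same values, and (a) and (b) transfer to game-freeness. ∎

**Proof of Theorem 1.2.** Put $\kappa=\operatorname{cf}\mu$.

(1)⇒(3). Start with a witness to $\kappa\in\mathcal I$, and add the level $\theta$ by Proposition 4.4. If $\mu$ is singular, add the level $\kappa^+$ as well, and replace $\theta$ by $\max(\theta,\kappa^+)$. Now apply Lemma 4.2, Proposition 3.1 and Lemma 2.3.

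(3)⇒(2). Take $\theta=\aleph_0$.

(2)⇒(1). By Lemmas 2.3 and 5.1, $\kappa$ is a level of the given nonfree group. Hence $\kappa\in\mathcal I$. ∎

**Remark.** We do not determine $\mathfrak g(\mu^+)$ exactly when $\operatorname{cf}\mu\in\mathcal I\setminus C_0$. The missing step is Proposition 4.4 for arbitrary $\lambda\in\mathcal I$.

## 6. On the cub-game and approachability

It remains to ask when $\mathfrak g(\mu^+)=\mu^+$. For regular $\mu$, the cub-game is used for this purpose in [V]. For singular $\mu$, the examples in [SV] require a stationary set of bad points. Jakob and Levine [JL] showed that approachability can fail at good points of $\aleph_{\omega+1}$. The following criterion covers that situation too.

**Theorem 6.1.** *Let $\mu$ be an uncountable member of $\mathcal I$, or let $\mu=\aleph_\omega$. Put $\lambda=\mu^+$. The following are equivalent.*

1. *Some nonfree group of cardinality $\lambda$ is $\epsilon$-game-free for all $\epsilon<\lambda$.*
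2. *There is an avoidable stationary subset of $\lambda$.*

*If $\lambda^{<\mu}=\lambda$, both are equivalent to the failure of $\mathrm{AP}_\mu$.*

*Proof.* (1)⇒(2) follows from Lemmas 2.3 and 5.2(a).

Assume (2). It suffices to find an avoidable stationary set $E$ with a ladder system over levels of some nonfree group $H$ of size at most $\mu$. For then $\Gamma(H[\bar c])=E$ by Lemma 3.5, and Lemmas 5.2(c) and 2.3 give (1).

If $\mu$ is regular, Fact 2.6 lets us take $E\subseteq\operatorname{Cof}(\mu)$. Use Lemma 3.3(a) and a witness to $\mu\in\mathcal I$.

Let $\mu=\aleph_\omega$, and fix a scale. The set of bad points is avoidable, as observed in [SV]. Indeed, for $\bar\alpha$ of length $<\mu$, let $f_{\phi(\bar\alpha)}$ eventually dominate the pointwise supremum of the $f_{\alpha_j}$. In a $\phi$-fast sequence of uncountable regular length, each $f_{\alpha_i}$ exceeds all its predecessors beyond some coordinate $n_i$. As $n_i$ is constant on an unbounded set, the supremum is good.

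We now choose $E\subseteq\operatorname{Cof}(\aleph_n)$, with $n\geq1$, that reflects only at good points.

- If the bad points are nonstationary, restrict the set given by (2) to one cofinality and to a club without bad points. This cofinality is uncountable by Fact 2.6.
- Otherwise, Fact 2.7(c) gives a largest $n$ for which the bad points of cofinality $\aleph_n$ are stationary. Restrict these points to a club that has no bad points of larger cofinality.

Lemma 3.3(b) gives a ladder system over $\{\aleph_n,\aleph_0\}$ on the intersection of $E$ with a club. A witness to $\aleph_n\in\mathcal I$ has both these levels. This proves (1).

By Fact 2.6(b), (2) implies that $\mathrm{AP}_\mu$ fails. Conversely, suppose $\lambda^{<\mu}=\lambda$. Enumerate $[\lambda]^{<\mu}$ in type $\lambda$, and let $\phi(\bar\alpha)$ be the index of the range of $\bar\alpha$. The supremum of any $\phi$-fast sequence of regular length below $\lambda$ is approachable with respect to this enumeration. So the nonapproachable points form an avoidable set, and it is stationary if $\mathrm{AP}_\mu$ fails. ∎

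Theorems 1.1 and 6.1 together give an algebraic characterization of approachability.

**Corollary 6.2.**

(a) *If $2^{\aleph_\omega}=\aleph_{\omega+1}$, then $\mathrm{AP}_{\aleph_\omega}$ holds if and only if every $(\aleph_\omega\cdot\aleph_\omega)$-game-free group of cardinality $\aleph_{\omega+1}$ is free.*

(b) *If $2^{\aleph_0}\leq\aleph_2$, then $\mathrm{AP}_{\aleph_1}$ holds if and only if every $(\omega_1\cdot\omega+\omega+1)$-game-free group of cardinality $\aleph_2$ is free.*
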